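# Streaming PCA for Markovian Data at the Offline Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Oja's algorithm for the top $k$ principal components when the data come from a Markov chain. The best existing guarantee, due to Kumar and Sarkar, covers $k=1$ and reversible, aperiodic chains in stationarity, and it degrades polynomially with the failure probability $\delta$. We treat every $k$ and every chain whose generator has a singular-value gap. This includes all irreducible finite chains, started anywhere. The main term of our error bound is governed by the long-run covariance of the data, grows like $\log(1/\delta)$, has no logarithm of the dimension or sample size, and is minimax optimal. Up to logarithms, the number of samples required is that of offline PCA plus that of the noiseless power method. An averaged iterate agrees with offline PCA to first order, and a third result needs no eigengap. The proofs reduce a product of dependent random matrices to a few sums of random matrices.

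## 1 Introduction

Oja's algorithm [Oja82] estimates principal components in one pass, using memory linear in the dimension. Its theory is largely confined to IID data. Samples produced by MCMC, by a token walking on a network, or by a policy in reinforcement learning are dependent, and the underlying chain is often not reversible. *We ask whether Oja's algorithm, run on the whole of such a stream, is as accurate as offline PCA and needs as few samples.*

**Estimating principal components with streaming PCA.** We observe matrices $A_t$, typically $A_t=X_tX_t^T$, with stationary mean $\Sigma$. The algorithm draws $W_0\in\mathbb R^{d\times k}$ with independent standard Gaussian entries, independently of the data, and sets
$$W_t=(I+\eta_tA_t)W_{t-1}.\tag{1}$$
It reports an orthonormal basis $Q_t$ of the range of $W_t$. Orthonormalizing at each step does not change this range. Let the columns of $U$ be the top $k$ eigenvectors of $\Sigma$, and those of $U_\perp$ the others. The $\sin^2$ error is $\operatorname{err}(Q)=\|U_\perp^TQ\|_F^2$.

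**Streaming PCA in the IID setting.** Jain et al. [JJKNS16] matched the matrix Bernstein rate for $k=1$ with constant probability. Near-optimal rates for $k>1$ appear in [AL17, HNW21], and inference is studied in [LSW21, XL26]. Pham, Rinaldo and Sarkar [PRS26] combine boosting with averaging and reach the offline variance up to a factor $C\log(1/\delta)$, without knowing the eigengap. Gu, Kumar, Tian and Yang [GKTY26] prove a gap-free bound for $k=1$ and updates of any rank, under a variance assumption alone. They leave $k>1$ open.

**Our contribution.** Kumar and Sarkar [KS23] gave the first rate for Markovian data with a log-free main term. We strengthen their theorem in four ways (Theorem 1 and Table 1).

- We allow every $k$, a case they raise as future work.
- We drop reversibility, aperiodicity and the stationary start. The only time scale in our bounds is a relaxation time $\tau$, which can be far below the mixing time $\tau_{\rm mix}$.
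- In the main term, $\delta^{-2}\log(1/\delta)$ becomes $\log(1/\delta)$, and the worst-case variance becomes the long-run covariance $\Gamma$.
- The sample threshold $\tau_{\rm mix}(M+\lambda_1)^2/(\delta\Delta^2)$ becomes, up to logarithms,
$$n_*:=\frac{\tau V}{\Delta^2}+\frac{\tau M}{\Delta}+\frac{\lambda_k}{\Delta}.\tag{2}$$

Here $\Delta$ is the eigengap, and $V$ and $M$ bound the variance and the norm of the noise. Theorem 2 shows that averaging removes the remaining constant-factor loss against offline PCA. Theorem 3 is gap-free, and answers the question of [GKTY26] for bounded updates. Theorem 4 is a matching lower bound. To our knowledge, Theorems 2 and 3 are new even for IID data.

| Result | Data | Online | $k$ | Main term | Samples, up to logs |
|---|---|---|---|---|---|
| [JJKNS16] | IID | yes | 1 | $\frac{\log(1/\delta)}{\delta^2}\frac{V}{\Delta^2n}$ | $\frac{V+\lambda_1^2}{\delta\Delta^2}+\frac M\Delta$ |
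| [NSW24] with Wedin's theorem | absolute gap $\gamma$ | no | 1 | $\log\frac d\delta\cdot\frac{V}{\gamma\Delta^2n}$ | $\frac{V}{\gamma\Delta^2}+\frac M{\gamma\Delta}$ |
| [KS23] | reversible, absolute gap $\gamma$ | yes | 1 | $\frac{\log(1/\delta)}{\delta^2}\frac{V}{\gamma\Delta^2n}$ | $\frac{\tau_{\rm mix}(M+\lambda_1)^2}{\delta\Delta^2}$ |
| **Theorem 1** | $\tau<\infty$ | yes | any | $\frac{\operatorname{Tr}\Gamma+\Vert\Gamma\Vert\log(1/\delta)}{\Delta^2n}$ | $n_*$ |

*Table 1: Bounds on the $\sin^2$ error. We always have $\|\Gamma\|\le\operatorname{Tr}\Gamma\le2k\tau V$, and one may take $\tau\le1/\gamma$.*

**Related work on Markovian data.** Chen et al. [CYWZ18] analyze Oja's algorithm on a downsampled stream, which costs logarithmic factors in the main term. Offline bounds follow from the matrix Bernstein inequalities of [NSW24] and [PXZ25]. The latter has the long-run variance in its main term for uniformly ergodic chains. Products of Markovian matrices also arise in linear stochastic approximation [DMNS22]. The relaxation time we use is due to Chatterjee [Cha23], and Huang and Li [HL24] prove a scalar Bernstein inequality in terms of it.

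Section 2 gives the setup and Section 3 the results. Sections 4 and 5 present the tools and intermediate theorems. The proofs are in the Supplement.

## 2 Problem Setup and Preliminaries

Let $(Z_t)_{t\ge0}$ be a Markov chain on a measurable space, with kernel $P$, invariant law $\pi$, initial law $\nu$ and filtration $\mathcal F_t$. We observe real $d\times d$ matrices $A_t=A(Z_t)$, which need not be symmetric. Their mean $\Sigma=\pi(A)$ is symmetric, with eigenvalues $\lambda_1\ge\dots\ge\lambda_d\ge0$. Fix $1\le k<d$, and write $E=A-\Sigma$ and $E_t=E(Z_t)$.

**Assumption 1.** There is $\tau\ge1$ such that $\|h\|_{L^2(\pi)}\le\tau\|h-Ph\|_{L^2(\pi)}$ for all $h\in L^2(\pi)$ with $\pi(h)=0$. Also $\chi:=\|d\nu/d\pi\|_{L^2(\pi)}<\infty$.

**Assumption 2.** $\|\pi(EE^T)\|\le V$ and $\|\pi(E^TE)\|\le V$.

**Assumption 3.** $\|E(z)\|\le M$ for all $z$.

These assumptions hold throughout. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $C,c$ are positive absolute constants whose values may change. For $\delta\in(0,1)$ put
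$$\ell_x:=\log(8xd\chi/\delta).$$
When $U^TQ$ is invertible, the *tangent* $T(Q)=U_\perp^TQ(U^TQ)^{-1}$ depends only on the range of $Q$, and $\operatorname{err}(Q)\le\|T(Q)\|_F^2$. We write $T_t=T(Q_t)$.

### 2.1 Relaxation time and long-run covariance

Every irreducible finite chain satisfies Assumption 1, with $\chi\le\pi_{\min}^{-1/2}$ and $\tau=O(\tau_{\rm mix})$ [Cha23]. For a reversible chain one may take $\tau=\max\{1,1/(1-\lambda_2(P))\}$, where $\lambda_2(P)$ is the second largest *signed* eigenvalue. The lazy directed cycle on $N$ states has $\tau\asymp N$ but $\tau_{\rm mix}\asymp N^2$.

The model of [KS23], in which $X_t$ is drawn from a law attached to the state $s_t$, is the case $Z_t=(s_t,X_t)$. The same $\tau$ works for it. Indeed, put $h_0(s)=\mathbb E[h\mid s]$ and solve $g_0-Pg_0=h_0$ for the state chain. Then $(h-h_0)+g_0$ solves the equation for the pair, and its two parts are orthogonal.

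Let $\mathcal H=\mathbb R^{(d-k)\times k}$ with the Frobenius inner product, and let $f=U_\perp^TAU$. Then $\pi(f)=0$. By Lemma 1 below, there is a mean-zero $g_*\in L^2(\pi;\mathcal H)$ with $g_*-Pg_*=f$. With $\xi^*=g_*(Z_1)-Pg_*(Z_0)$, the long-run covariance is
$$\Gamma:=\mathbb E_\pi[\xi^*\otimes\xi^*]=\lim_{n\to\infty} n^{-1}\operatorname{Cov}_\pi\Big(\sum_{t\le n}f(Z_t)\Big).$$
Taking inner products in $L^2(\pi;\mathcal H)$ gives
$$\operatorname{Tr}\Gamma=\|g_*\|^2-\|Pg_*\|^2=\langle f,g_*+Pg_*\rangle\le2\tau\|f\|^2\le2k\tau V.\tag{3}$$

Index the entries of $\mathcal H$ by $(j,i)$ with $i\le k<j$. When $\lambda_k>\lambda_{k+1}$, let $\mathcal L$ multiply entry $(j,i)$ by $\lambda_i-\lambda_j$, and put
$$T^{\rm lin}:=\frac1n\sum_{t\le n}\mathcal L^{-1}f(Z_t),\qquad \Gamma_*:=\mathcal L^{-1}\Gamma\mathcal L^{-1}.$$
For symmetric data, $T^{\rm lin}$ is the first-order term in the tangent of offline PCA, and $\Gamma_*/n$ is its asymptotic covariance.

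## 3 Main Results

**Theorem 1.** Let $0<\Delta\le\lambda_k-\lambda_{k+1}$, $\alpha\ge2$ and $\beta\ge\max\{1,C\alpha^2n_*\ell_\beta^5\}$. For an integer $0\le t_0\le\beta\ell_\beta$, set
$$\eta_t=\frac{\alpha}{\Delta\,(\beta+(t-t_0)_+)}.$$
For each $n\ge2\max\{\beta,t_0\}$, with probability at least $1-\delta$,
$$\operatorname{err}(Q_n)\le C\left[\alpha\,\frac{\operatorname{Tr}\Gamma+\|\Gamma\|\log\frac2\delta}{\Delta^2n}+k\alpha^2\ell_n^8\Big(\frac{n_*}n\Big)^2+\frac{k^2(d+\log\frac2\delta)}{\delta^2}\,e^{-2\alpha t_0/\beta}\Big(\frac{2\beta}n\Big)^{2\alpha}\right].$$
If $t_0=\lfloor\beta\ell_\beta\rfloor$, the last term may be omitted.

**Remark 1.** With $k=1$ and $t_0=0$, this is the algorithm and the form of step size used in [KS23]. By (3), our main term is then at most $C\alpha\tau V\log(2/\delta)/(\Delta^2n)$. An initial phase of constant steps, as in [AL17, HNW21], removes all polynomial dependence on $d$ and $1/\delta$. Our threshold and our $n^{-2}$ term carry higher powers of logarithms than those of [KS23], including $\log d$.

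The next result uses Polyak–Ruppert averaging [PJ92], which [PRS26] developed for IID $k$-PCA. The average can be maintained in $O(dk)$ memory.

**Theorem 2 (Averaged iterate).** Let $0<\Delta\le\lambda_k-\lambda_{k+1}$, $\varepsilon\in(0,1/4]$, $\ell=\ell_n$ and $n\ge C\varepsilon^{-2}\ell^6n_*$. Put $t_0=\lceil\varepsilon n\rceil$ and use the constant step $\eta=8\ell/(\Delta t_0)$. Let $\bar Q$ be an orthonormal basis of the range of $\sum_{t_0<t\le n}Q_t(Q_{t_0}^TQ_t)^{-1}$. With probability at least $1-\delta$,
$$\|T(\bar Q)-T^{\rm lin}\|_F^2\le C\varepsilon\,\frac{\operatorname{Tr}\Gamma_*+\|\Gamma_*\|\log\frac2\delta}{n}+\mathcal R,\tag{4}$$
$$\operatorname{err}(\bar Q)\le(1+C\varepsilon)\frac{\operatorname{Tr}\Gamma_*}{n}+\frac C\varepsilon\,\frac{\|\Gamma_*\|\log\frac2\delta}{n}+\mathcal R,\tag{5}$$
where $\mathcal R=Ck\varepsilon^{-5}\ell^{10}(n_*/n)^2$.

**Remark 2.** For a fixed model, take $\varepsilon=n^{-1/10}$ and $\delta=1/n$. Then (4) gives $\sqrt n\,(T(\bar Q)-T^{\rm lin})\to0$ in probability, so the streaming and offline estimators have the same limit law. A conservative choice of $\Delta$ affects only $\mathcal R$ and the sample threshold.

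**Theorem 3 (No eigengap).** Let $0<\Delta\le\lambda_k$ be arbitrary. Let the columns of $U_\Delta$ be the eigenvectors of $\Sigma$ with eigenvalue at most $\lambda_k-\Delta$. Let $\ell=\ell_n$, $n\ge C\ell^6n_*$ and $\eta_t=8\ell/(\Delta n)$. With probability at least $1-\delta$,
$$\|U_\Delta^TQ_n\|^2\le C\left[\ell^4\frac{\tau V}{\Delta^2n}+\ell^6\Big(\frac{\tau M}{\Delta n}\Big)^2+\frac1{n^2}\right].$$

**Theorem 4 (Lower bound).** Let $\tau\ge1$, $V,\Delta>0$, $d=2k$, $\delta\le1/12$ and $n\ge\tau\max\{1,V/\Delta^2\}\log\frac1{4\delta}$. For every estimator $\hat Q$ based on $A_1,\dots,A_n$, there is a stationary reversible chain satisfying Assumptions 1–3, with $M=2\sqrt V$ and eigengap at least $\Delta$, for which
$$\mathbb P\left(\operatorname{err}(\hat Q)\ge\frac{k\tau V\log\frac1{4\delta}}{12\Delta^2n}\right)\ge\delta.$$
Its matrices $A_t$ are positive semidefinite of rank $k$.

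By (3), the main term of Theorem 1 is therefore optimal, up to a constant, jointly in $k,\tau,V,\Delta,n$ and $\delta$.

## 4 Main Technical Tools

Fix $n$ and any $\ell\ge\ell_n$, so that $n,d,\chi,1/\delta\le e^\ell$. Call an event *typical* if it fails with probability at most $e^{-10\ell}$ when $\nu=\pi$. The lemmas below in fact give $e^{-20\ell}$, so we freely intersect a bounded number of their events. We pass to general $\nu$ by Cauchy–Schwarz:
$$\mathbb P_\nu(\mathcal E)\le\chi\,\mathbb P_\pi(\mathcal E)^{1/2}.\tag{6}$$
Deterministic sequences indexed by $1,\dots,n$ are extended by zero to $\mathbb Z$, and $\operatorname{TV}(\theta)=\sum_{t\in\mathbb Z}\|\theta_{t+1}-\theta_t\|$.

**Averaging in place of mixing.** The proof in [KS23] conditions on a distant state. Our chains need not mix, so we condition across a random lag. Put $m=\lceil4\tau\rceil$, $r=\lceil40\ell\rceil$ and $w=rm\le C\tau\ell$. Let $J$ be a sum of $r$ independent uniform variables on $\{0,\dots,m-1\}$, and let $\kappa_j=\mathbb P(J=j)$. Then $J<w$ and $\kappa_j\le1/m$. Define $\bar P=\sum_j\kappa_jP^j$.

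**Lemma 1.** The operator $I-P$ is invertible on mean-zero functions in $L^2(\pi)$. For Hilbert-space-valued $h$,
$$\|\bar Ph-\pi(h)\|_{L^2}\le2^{-r}\|h\|_{L^2}.$$
If $h$ is bounded, then typically $\|\bar Ph(Z_s)-\pi(h)\|\le e^{-10\ell}\sup\|h\|$ for all $1\le s\le n$.

A Bernstein inequality with arbitrary time-dependent weights is false here, since the weights can resonate with a periodic chain. The following condition excludes that. Call a deterministic sequence $(u_t)$ of $d\times N$ matrices *$\gamma$-regular* if $N\le2nd$, $\|u_t\|^2\le\gamma$, and
$$\sum_{t\in\mathbb Z}\|(u_{t+j}-u_t)\zeta\|^2\le\gamma j\|\zeta\|^2\qquad\text{for all }j\ge1,\ \zeta\in\mathbb R^N.$$
Suppose the $u_t$ are diagonal, and each entry has constant sign, modulus at most $1$, and is monotone on an interval and zero outside it. Each entry then has total variation at most $2$, so the sequence is $2$-regular.

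**Lemma 2.** Let $(u_t)$ be $\gamma$-regular, $(v_t)$ be $\gamma'$-regular, and $\theta_t\ge0$ be deterministic scalars. Typically,
$$\Big\|\sum_{t=1}^n\theta_tu_t^TE_tv_t\Big\|\le C\sqrt{\gamma\gamma'}\Big(\ell\sqrt{\tau V\textstyle\sum_t\theta_t^2}+\ell^2\tau M\operatorname{TV}(\theta)\Big).$$

**From a product to a sum.** Work in an eigenbasis of $\Sigma$. Write $x^+$ and $x^-$ for the first $k$ and last $d-k$ coordinates, and $\Pi_\pm$ for the corresponding projections. Let $x_t=(I+\eta_tA_t)x_{t-1}$, and choose scalars $\mu_t\in[1+\eta_t\lambda_{k+1},\,1+\eta_t\lambda_k]$. Put
$$y_t=\frac{x_t}{\mu_1\cdots\mu_t},\qquad D_t=\frac{I+\eta_t\Sigma}{\mu_t},\qquad\theta_t=\frac{\eta_t}{\mu_t},\qquad h_t=\theta_tE_ty_{t-1}.$$
Then $y_t=D_ty_{t-1}+h_t$. For $s\le t$, the matrices
$$F(t,s)=\Pi_-D_{s+1}\cdots D_t,\qquad B(s,t)=\Pi_+(D_{s+1}\cdots D_t)^{-1}$$
are diagonal with entries in $[0,1]$. We solve the lower coordinates forward in time and the upper ones backward, as in the theory of exponential dichotomies [Cop78]. This gives
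$$y_t=F(t,0)y_0+B(t,n)y_n+\sum_{s=1}^n\mathcal G(t,s)h_s,\qquad\mathcal G(t,s)=\begin{cases}F(t,s),&s\le t,\\-B(t,s),&s>t.\end{cases}\tag{7}$$

**Lemma 3.** There are $C\ell$-regular sequences $(a_t)$ and $(b_t)$ with $\mathcal G(t-1,s)=a_tb_s^T$ for all $1\le s,t\le n$.

The factorization is dyadic, as in the Rademacher–Menshov argument and the binary tree mechanism of [DNPR10]. As in the Birman–Schwinger principle, it turns (7) into a linear system with matrix $I-K$, where
$$K=\sum_{t=1}^n\theta_tb_t^TE_ta_t.$$
The matrix $K$ is *linear* in the data, so Lemma 2 bounds it. Once $\|K\|\le1/2$, all orders of the expansion of the matrix product are controlled together.

## 5 Intermediate Theorems for Convergence Analysis

Let $\eta_1\ge\dots\ge\eta_n>0$ with $\eta_1\le e^\ell\eta_n$. For $i\le k<j$ define
$$\rho^{ji}_t=\frac{1+\eta_t\lambda_j}{1+\eta_t\lambda_i},\qquad\psi_t^{ji}=\frac{\eta_t}{1+\eta_t\lambda_i}\prod_{s=t+1}^n\rho_s^{ji}.$$
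Let $\Psi_t$ multiply entry $(j,i)$ of $\mathcal H$ by $\psi^{ji}_t$, and let $L=\sum_t\Psi_tf(Z_t)$. Also put
$$\rho_t=\rho_t^{k+1,k},\qquad\varphi_t=\prod_{s=t+1}^n\rho_s^{1/2},\qquad\Lambda_i=\prod_{t=1}^n(1+\eta_t\lambda_i),\qquad\epsilon_*=\ell\sqrt{\tau V\textstyle\sum_t\eta_t^2}+\ell^2\tau M\eta_1.$$

**Theorem 5.** Suppose $\ell\epsilon_*\le c$. No eigengap is assumed. On a typical event there are matrices $X,Y,R,S$, depending only on $A_1,\dots,A_n$, such that every solution of $x_t=(I+\eta_tA_t)x_{t-1}$ satisfies
$$x_n^-=Yx_n^++Sx_0^-,\qquad x_0^+=Xx_0^-+Rx_n^+.\tag{8}$$
They obey $\|X\|,\|Y\|\le C\epsilon_*\le\frac12$, $\|S\|\le2\Lambda_{k+1}$, $\|R\|\le2/\Lambda_k$, and
$$\|Y-L\|\le C\Big(\ell^3\tau V\sum_t\eta_t^2\varphi_t^2+\ell^4\tau M\max_t\eta_t\varphi_t\Big).\tag{9}$$

Since $X$ is independent of $W_0$, the random start can be handled by Gaussian anti-concentration, in the spirit of [JJKNS16].

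**Lemma 4.** Condition on data for which Theorem 5 holds. For $\delta'\in(0,1)$, with probability at least $1-\delta'/4$,
$$\|W_0\|\,\|(W_0^+-XW_0^-)^{-1}\|\le\Xi(\delta'):=\frac{C\sqrt{k(d+\log(2/\delta'))}}{\delta'},\qquad\|T_n-Y\|\le4\,\Xi(\delta')\,\varphi_0^2.$$

It remains to bound linear statistics such as $L$ without losing a logarithm in the main term.

**Theorem 6.** Let $\Phi_1,\dots,\Phi_n$ be deterministic symmetric operators on $\mathcal H$, let $\mathcal C=\sum_t\Phi_t\Gamma\Phi_t$, and let $\varepsilon\in(0,1]$. On a typical event, and outside a further event of $\mathbb P_\nu$-probability at most $\delta/4$,
$$\Big\|\sum_t\Phi_tf(Z_t)\Big\|_F^2\le(1+C\varepsilon)\operatorname{Tr}\mathcal C+\frac C\varepsilon\|\mathcal C\|\log\frac2\delta+\frac{Ck\ell^6}{\varepsilon^2}\big(\tau M\operatorname{TV}(\Phi)\big)^2.$$

The proof uses the Poisson-equation martingale, as does [PXZ25]. It combines this with Delyon's exponential inequality [Del09] and the method of mixtures [dlPKL04].

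## 6 Conclusion

For bounded Markovian data, Oja's algorithm attains the offline rate for every $k$ and at every confidence level, and averaging attains the offline covariance. Three limitations remain. We have not optimized the powers of $\ell$, and we do not know whether $n\gtrsim n_*\log(d/\delta)$ suffices. The term $\tau M/\Delta$ in $n_*$ matches the offline Bernstein bound, but Theorem 4 does not show that it is necessary. Finally, Theorem 3 needs bounded updates, so the variance-only form of the question in [GKTY26] is not settled here.

# Supplement

Section S.1 proves the tools, Section S.2 the intermediate theorems, and Section S.3 the main results.

## S.1 Useful Results

**Proof of Lemma 1.** Let $P_m=m^{-1}\sum_{j<m}P^j$, so that $\bar P=P_m^r$ and $(I-P)P_m=(I-P^m)/m$. For mean-zero $h$, Assumption 1 gives
$$\|P_mh\|_{L^2}\le\frac{2\tau}m\|h\|_{L^2}\le\frac12\|h\|_{L^2}.$$
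Applying this coordinatewise gives the bound on $\bar P$. It also shows that $I-P_m$ is invertible on mean-zero functions. Since $I-P_m$ is $I-P$ times a polynomial in $P$, the operator $I-P$ is invertible too. By Chebyshev's inequality and a union bound, the last claim fails with probability at most $n4^{-r}e^{20\ell}\le e^{-20\ell}$. ∎

**Lemma S.1.** Let $X_1,\dots,X_n$ be symmetric random matrices of size $N\le e^{2\ell}$. Suppose $X_s$ is $\mathcal F_{s+w}$-measurable and $\|X_s\|\le R_0$. For fixed $0<x\le1/R_0$, typically
$$\sum_sX_s\preceq\sum_s\big(\mathbb E[X_s\mid\mathcal F_s]+x\,\mathbb E[X_s^2\mid\mathcal F_s]\big)+\frac{Cw\ell}xI.$$
If all $X_s\succeq0$ and $\varepsilon\in(0,1]$, then typically
$$\sum_sX_s\preceq(1+\varepsilon)\sum_s\mathbb E[X_s\mid\mathcal F_s]+\frac{Cw\ell R_0}\varepsilon I.$$

*Proof.* Restrict $s$ to one residue class modulo $w$. Along this class,
$$\operatorname{Tr}\exp\sum_s\big(xX_s-\log\mathbb E[e^{xX_s}\mid\mathcal F_s]\big)$$
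is a supermartingale started at $N$. This is the consequence of Lieb's theorem used in [Tro11]. By Markov's inequality, the exponent is $\preceq C\ell I$ except with probability $e^{-21\ell}$.

Since $e^{xX}\preceq I+xX+x^2X^2$ and the logarithm is operator monotone,
$$\log\mathbb E[e^{xX_s}\mid\mathcal F_s]\preceq x\,\mathbb E[X_s\mid\mathcal F_s]+x^2\,\mathbb E[X_s^2\mid\mathcal F_s].$$
Summing over the at most $\min\{w,n\}$ classes proves the first claim. For the second, use $X_s^2\preceq R_0X_s$ and $x=\varepsilon/R_0$. ∎

**Proof of Lemma 2.** By scaling, take $\gamma=\gamma'=1$. Put $\theta_\infty=\max_t\theta_t\le\operatorname{TV}(\theta)$ and $v^2=V\sum_t\theta_t^2$. For a function $h$, write $\bar h_s=\sum_j\kappa_jh(Z_{s+j})$. It is $\mathcal F_{s+w}$-measurable, and $\mathbb E[\bar h_s\mid\mathcal F_s]=\bar Ph(Z_s)$. By Lemma 1 in the Frobenius norm, typically for all $s\le n$,
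$$\|\bar PE(Z_s)\|\le M/n,\qquad\|\bar P(EE^T)(Z_s)\|,\ \|\bar P(E^TE)(Z_s)\|\le V+M^2/n.\tag{S.1}$$

Our sum equals $\sum_{s\in\mathbb Z}\sum_j\kappa_j\theta_{s+j}u_{s+j}^TE_{s+j}v_{s+j}$, with $E_t=0$ for $t\le0$. Replacing $\theta_{s+j}$ by $\theta_s$ changes it by at most $wM\operatorname{TV}(\theta)$, and restricts $s$ to $1,\dots,n$. Write $u_{s+j}=u_s+u'_{sj}$ and $v_{s+j}=v_s+v'_{sj}$. Regularity gives
$$\sum_{s,j}\kappa_j\|u'_{sj}\zeta\|^2\le w\|\zeta\|^2,$$
and likewise for $v'$. Expanding the product leaves four terms.

*The term $\sum_s\theta_su_s^T\bar E_sv_s$.* Let $X_s$ be the symmetric dilation $\left(\begin{smallmatrix}0&G\\G^T&0\end{smallmatrix}\right)$ of the summand $G$. By convexity, $\bar E_s\bar E_s^T\preceq\overline{(EE^T)}_s$, and similarly in the other order. So (S.1) gives
$$\|\mathbb E[X_s\mid\mathcal F_s]\|\le\theta_sM/n,\qquad\|\mathbb E[X_s^2\mid\mathcal F_s]\|\le\theta_s^2(V+M^2/n).$$
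Lemma S.1 with $x=\min\{1/(M\theta_\infty),\sqrt{w\ell}/v\}$ bounds the term by $C(v\sqrt{w\ell}+w\ell M\theta_\infty)$.

*The term $\sum_{s,j}\kappa_j\theta_su_{sj}'^TE_{s+j}v_s$.* By Cauchy–Schwarz, its norm is at most
$$\sqrt w\,\Big\|\sum_s\theta_s^2\,v_s^T\,\overline{(E^TE)}_s\,v_s\Big\|^{1/2}.$$
By (S.1) and the second part of Lemma S.1, this is at most $C\sqrt w\,(v^2+w\ell M^2\theta_\infty^2)^{1/2}$. The term with $u_s$ and $v'_{sj}$ is handled in the same way.

*The term with both $u'_{sj}$ and $v'_{sj}$.* By Cauchy–Schwarz, it is at most $wM\theta_\infty$.

Adding these bounds and using $w\le C\tau\ell$ finishes the proof. ∎

**Proof of Lemma 3.** Halve $\{1,\dots,n\}$ recursively. This gives a binary tree of $2n-1$ intervals with $\ell_0\le C\ell$ levels. Let an internal interval $I$ have left half $I^-$ and right half $I^+$, and let $m_I=\max I^-$. Define
$$a_t^I=\mathbf 1_{t\in I^+}F(t-1,m_I)-\mathbf 1_{t\in I^-}B(t-1,m_I),$$
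$$b_s^I=\mathbf 1_{s\in I^-}F(m_I,s)+\mathbf 1_{s\in I^+}B(m_I,s).$$
For a leaf $I$, put $a_t^I=-\mathbf 1_{t\in I}B(t-1,t)$ and $b_s^I=\mathbf 1_{s\in I}\Pi_+$. Let $a_t=(a_t^I)_I$ and $b_s=(b^I_s)_I$ be the corresponding block rows.

The product of an $F$ and a $B$ is zero. Hence, for internal $I$, the product $a_t^Ib_s^I$ vanishes unless $s$ and $t$ lie in different halves of $I$. In that case it equals $\mathcal G(t-1,s)$. Exactly one $I$ splits each pair $s\ne t$ in this way, and the leaves supply the case $s=t$. Thus $a_tb_s^T=\mathcal G(t-1,s)$.

Each $t$ lies in at most $\ell_0$ intervals, so $\|a_t\|^2\le\ell_0$. Each sequence $(a_t^I)_t$ is $2$-regular, by the monotonicity criterion of Section 4. At most $2\ell_0$ intervals contain $t$ or $t+j$, so Cauchy–Schwarz gives
$$\sum_t\|(a_{t+j}-a_t)\zeta\|^2\le2\ell_0\sum_I\sum_t\|(a^I_{t+j}-a^I_t)\zeta_I\|^2\le4\ell_0j\|\zeta\|^2.$$
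The same argument applies to $b$. ∎

**Lemma S.2.** In the setting of Section 5, let $\eta_*=\max_t\eta_t\varphi_t$. Then $\|\Psi_t\|\le\eta_t\varphi_t$ and $\operatorname{TV}(\Psi)\le C\ell\eta_*$.

*Proof.* Fix $(j,i)$ and drop it from the notation. Put $c_t=\eta_t/(1+\eta_t\lambda_i)$, $e_t=\prod_{s>t}\rho_s^{ji}$ and $x_t=1-\rho_t^{ji}=c_t(\lambda_i-\lambda_j)$. Since $e_t\le\varphi_t^2$, we have $\psi_t=c_te_t\le\eta_t\varphi_te_t^{1/2}$. This proves the first claim. For $2\le t\le n$,
$$\psi_t-\psi_{t-1}=x_t\psi_t-(1-c_t/c_{t-1})\psi_{t-1}.$$
The second term has modulus at most $\eta_*\log(\eta_{t-1}/\eta_t)$.

For the first, put $\sigma_t=\sum_{s\ge t}\eta_s$. For $s\ge t$ we have $x_s\ge x_t\eta_s/\eta_t$. Hence
$$x_te_t^{1/2}\le x_t\exp\Big(\frac12-\frac{x_t\sigma_t}{2\eta_t}\Big)\le\frac{2\eta_t}{\sigma_t},$$
and so $x_t\psi_t\le2\eta_*\eta_t/\sigma_t$. Neither bound depends on $(j,i)$. Finally, $\log(\eta_1/\eta_n)\le\ell$ and $\sum_t\eta_t/\sigma_t\le1+\log(\sigma_1/\eta_n)\le1+2\ell$. The two end jumps contribute at most $2\eta_*$. ∎

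## S.2 Proofs: Convergence Analysis

**Proof of Theorem 5.** We use three normalizations: $\mu_t=1+\eta_t\lambda_k$, $\mu_t=1+\eta_t\lambda_{k+1}$, and their geometric mean. In each case $\theta_t\le\eta_t$, the sequence $\theta_t$ is non-increasing, and $\theta_1/\theta_n\le e^\ell$. In particular, $\operatorname{TV}(\theta)\le2\eta_1$.

*Step 1: solving (7).* Put
$$z=\Pi_-y_0+\Pi_+y_n,\qquad p_t=F(t-1,0)+B(t-1,n),\qquad q_t=F(n,t)-B(0,t).$$
Both $(p_t)$ and $(q_t)$ are $2$-regular. With $\zeta=\sum_sb_s^Th_s$, equation (7) and Lemma 3 give $y_{t-1}=p_tz+a_t\zeta$. Substituting this into $h_s=\theta_sE_sy_{s-1}$ yields
$$(I-K)\zeta=\Big(\sum_s\theta_sb_s^TE_sp_s\Big)z.$$
By Lemma 2, typically $\|K\|\le C\ell\epsilon_*\le1/2$. Evaluating (7) at $t=n$ and $t=0$ now gives $\Pi_-y_n+\Pi_+y_0=\mathcal Sz$, where
$$\mathcal S=F(n,0)+B(0,n)+\sum_t\theta_tq_tE_tp_t+\Big(\sum_t\theta_tq_tE_ta_t\Big)(I-K)^{-1}\Big(\sum_t\theta_tb_t^TE_tp_t\Big).\tag{S.2}$$
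By Lemma 2, the last two terms have total norm at most $C\epsilon_*+C\ell\epsilon_*^2\le C\epsilon_*\le1/2$. Thus $\|\mathcal S\|\le2$, and the off-diagonal blocks of $\mathcal S$ have norm at most $C\epsilon_*$.

*Step 2: the four blocks.* Undoing the normalization gives (8), with
$$Y=\mathcal S_{-+},\qquad X=\mathcal S_{+-},\qquad S=\Big(\prod_t\mu_t\Big)\mathcal S_{--},\qquad R=\Big(\prod_t\mu_t\Big)^{-1}\mathcal S_{++}.$$
The second identity in (8) shows that the linear map $x_0\mapsto(x_0^-,x_n^+)$ is injective, hence bijective. So (8) determines $X,Y,R,S$, and they do not depend on the normalization. The choice $\mu_t=1+\eta_t\lambda_{k+1}$ bounds $S$, and the choice $\mu_t=1+\eta_t\lambda_k$ bounds $R$.

*Step 3: the remainder.* Take the geometric mean. The $(-,+)$ block of $\sum_t\theta_tq_tE_tp_t$ is exactly $L$. Hence $Y-L$ is the $(-,+)$ block of
$$\Big(\sum_t\theta_tF(n,t)E_ta_t\Big)(I-K)^{-1}\Big(\sum_t\theta_tb_t^TE_tB(t-1,n)\Big).$$
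The nonzero entries of $F(n,t)/\varphi_t$ and of $B(t-1,n)/\varphi_t$ are, respectively,
$$\prod_{s>t}\frac{1+\eta_s\lambda_j}{1+\eta_s\lambda_{k+1}}\qquad\text{and}\qquad\rho_t^{1/2}\prod_{s\ge t}\frac{1+\eta_s\lambda_k}{1+\eta_s\lambda_i}.$$
They lie in $[0,1]$ and are non-decreasing in $t$, so both sequences are $2$-regular.

We apply Lemma 2 with the scalars $\theta_t\varphi_t$. Since $\varphi_t$ is non-decreasing, for $t<n$ the decrease from $\theta_t\varphi_t$ to $\theta_{t+1}\varphi_{t+1}$ is at most $\eta_*\log(\theta_t/\theta_{t+1})$. Therefore $\operatorname{TV}(\theta\varphi)\le C\ell\eta_*$, and
$$\|Y-L\|\le C\ell\Big(\ell^2\tau V\sum_t\eta_t^2\varphi_t^2+\ell^6\tau^2M^2\eta_*^2\Big).$$
Since $\ell^3\tau M\eta_*\le\ell\epsilon_*\le c$, this gives (9). ∎

**Proof of Lemma 4.** Given the data, $W_0^+-XW_0^-=(I+XX^T)^{1/2}G$, where $G$ is a standard Gaussian $k\times k$ matrix. We use two known bounds. The first is $\mathbb P(\|G^{-1}\|\ge x)\le2.35\sqrt k/x$ [SST06]. The second is the standard estimate $\mathbb P(\|W_0\|\ge2\sqrt d+x)\le e^{-x^2/2}$. Together they prove the first claim.

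By (8), $W_0^+-XW_0^-=RW_n^+$. So $W_n^+$ is invertible, and
$$T_n=Y+SW_0^-(W_0^+-XW_0^-)^{-1}R.$$
The second claim follows from $\|S\|\|R\|\le4\Lambda_{k+1}/\Lambda_k=4\varphi_0^2$. ∎

**Proof of Theorem 6.** Put $\psi=\operatorname{TV}(\Phi)$, so that $\|\Phi_t\|\le\psi$, and put $\omega=kw^2M^2$. We may assume $\psi\omega>0$. Norms of elements of $\mathcal H$ are Frobenius norms, and $\sup\|f\|\le\sqrt kM$.

*Step 1: a bounded martingale.* Let $g=\sum_{j\ge0}\mathbb P(J>j)P^jf$. Then
$$g-Pg=f-\bar Pf,\qquad\sup\|g\|^2\le\omega,\qquad g=g_*-\bar Pg_*.$$
The variables $\xi_t=g(Z_{t+1})-Pg(Z_t)$ are martingale differences under any initial law, and
$$f(Z_t)=\xi_t+g(Z_t)-g(Z_{t+1})+\bar Pf(Z_t).\tag{S.3}$$
Let $N=\sum_t\Phi_t\xi_t$. Summation by parts and Lemma 1 give, typically,
$$\Big\|\sum_t\Phi_tf(Z_t)-N\Big\|\le2\psi\sqrt\omega.\tag{S.4}$$

*Step 2: self-normalization.* Define
$$H_t=\tfrac13\,\xi_t\otimes\xi_t+\tfrac23\,\mathbb E[\xi_t\otimes\xi_t\mid\mathcal F_t],\qquad\mathcal Q=\sum_t\Phi_tH_t\Phi_t.$$
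For all real $x$ we have $e^{x-x^2/6}\le1+x+x^2/3$. Indeed, the derivative of $\log(1+x+x^2/3)-x+x^2/6$ is $x^3/(9+9x+3x^2)$, which has the sign of $x$. Applying this inequality to $x=\langle\zeta,\Phi_t\xi_t\rangle$ for each $t$ gives
$$\mathbb E_\nu\exp\big(\langle\zeta,N\rangle-\tfrac12\langle\zeta,\mathcal Q\zeta\rangle\big)\le1\qquad\text{for every }\zeta\in\mathcal H.$$
Fix $\sigma>0$ and integrate over $\zeta\sim\mathcal N(0,\sigma^{-1}I)$. By Markov's inequality, with probability at least $1-\delta/4$,
$$\langle N,(\mathcal Q+\sigma I)^{-1}N\rangle\le\log\det(I+\mathcal Q/\sigma)+2\log(4/\delta).$$
On that event,
$$\|N\|^2\le(\sigma+\|\mathcal Q\|)\big(\operatorname{Tr}\mathcal Q/\sigma+2\log(4/\delta)\big).\tag{S.5}$$

*Step 3: quadratic variation in a window.* We have $\operatorname{Tr}H_t\le4\omega$. For $s\le t<s+w$, orthogonality of martingale differences and (S.3) give
$$\mathbb E\Big[\sum_{t\le u<s+w}\operatorname{Tr}H_u\,\Big|\,\mathcal F_t\Big]=\mathbb E\Big[\Big\|\sum_{t\le u<s+w}\xi_u\Big\|^2\,\Big|\,\mathcal F_t\Big]\le16\omega.$$
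Run through the window $[s,s+w)$, and restart the sum of the $\operatorname{Tr}H_u$ each time it exceeds $32\omega$. Each round adds at most $36\omega$. By Markov's inequality, each round is completed with conditional probability at most $1/2$. So the total exceeds $36\omega p$ with probability at most $2^{-p}$, for each integer $p\ge1$.

Set $H_t=0$ for $t\le0$, and $\bar H_s=\sum_j\kappa_jH_{s+j}$. Since $\kappa_j\le1/m$, typically
$$\operatorname{Tr}\bar H_s\le R_0:=C\ell\omega/m\qquad\text{for all }s\le n.$$
Note that $wR_0\le C\ell^2\omega$.

*Step 4: bounding $\mathcal Q$.* Write $\mathcal Q=\sum_{s\le n}\sum_j\kappa_j\Phi_{s+j}H_{s+j}\Phi_{s+j}$, and split $\Phi_{s+j}=\Phi_s+(\Phi_{s+j}-\Phi_s)$. This gives
$$\mathcal Q\preceq(1+\varepsilon)\sum_{s=1}^n\Phi_s\bar H_s\Phi_s+\frac2\varepsilon\mathcal Q',$$
where $\mathcal Q'\succeq0$ and
$$\operatorname{Tr}\mathcal Q'\le R_0\sum_s\max_{j<w}\|\Phi_{s+j}-\Phi_s\|^2\le wR_0\psi^2.$$

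Apply the second part of Lemma S.1 to $X_s=\Phi_s\bar H_s\Phi_s\mathbf 1\{\operatorname{Tr}\bar H_s\le R_0\}$, and also to the scalars $\operatorname{Tr}X_s$. Both are bounded by $R_0\psi^2$. With $h(z)=\mathbb E[\xi_0\otimes\xi_0\mid Z_0=z]$, we have
$$\mathbb E[X_s\mid\mathcal F_s]\preceq\Phi_s\,\bar Ph(Z_s)\,\Phi_s.$$
By Lemma 1, typically $\bar Ph(Z_s)$ is within $\omega/n$ of $\pi(h)$ in trace norm, for all $s\le n$. Moreover $\pi(h)\preceq(1+\varepsilon)\Gamma+2\Gamma'/\varepsilon$, where $\Gamma'$ is the stationary covariance of $\xi_0-\xi^*$. Its trace is at most
$$\|g-g_*\|_{L^2}^2\le4^{-r}k\tau^2M^2\le\omega/n.$$
Collecting terms, typically
$$\operatorname{Tr}\mathcal Q\le(1+C\varepsilon)\operatorname{Tr}\mathcal C+b,\qquad\|\mathcal Q\|\le(1+C\varepsilon)\|\mathcal C\|+b,\qquad b:=C\ell^3\omega\psi^2/\varepsilon.$$

Choose the deterministic value $\sigma=((1+C\varepsilon)\|\mathcal C\|+b)/\varepsilon$ in (S.5). Then
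$$\|N\|^2\le(1+\varepsilon)\operatorname{Tr}\mathcal Q+4\sigma\log(4/\delta).$$
Combine this with (S.4), using $(x+y)^2\le(1+\varepsilon)x^2+2y^2/\varepsilon$. Since $\log(4/\delta)\le\ell$ and $\omega\le Ck\ell^2\tau^2M^2$, the theorem follows. ∎

## S.3 Main Results: Details and Proofs

In each upper bound, the typical events used fail with total $\mathbb P_\nu$-probability at most $\delta/4$, by (6). Lemma 4 costs a further $\delta/4$ in total, and Theorem 6 is used at most twice. We also use $n_*\ge1$.

### S.3.1 Proof of Theorem 1

*Step 1: the weights.* Put $t'=\beta+(t-t_0)_+$, so that $n'\ge n/2$. We have
$$\sum_{t\ge1}\eta_t^2\le\frac{2\alpha^2\ell_\beta}{\Delta^2\beta},\qquad\text{and hence}\qquad\Delta\lambda_k\sum_{t\ge1}\eta_t^2\le1.\tag{S.6}$$
Also $\rho_t\le\exp(-\eta_t\Delta+\eta_t^2\Delta\lambda_k)$. Comparing sums with integrals, and using $\beta\ge\alpha$, gives
$$\varphi_t^2\le e^2\,(t'/n')^\alpha\,e^{-\alpha(t_0-t)_+/\beta}\qquad(0\le t\le n).\tag{S.7}$$
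Since $\alpha\ge2$, it follows that
$$\max_t\eta_t\varphi_t\le\frac{C\alpha}{\Delta n},\qquad\sum_t\eta_t^2\varphi_t^2\le\frac{C\alpha}{\Delta^2n}.\tag{S.8}$$

*Step 2: the case $n\le e^{8\ell_\beta}$.* Take $\ell=\ell_n\le9\ell_\beta$. By (S.6) and the hypothesis on $\beta$, we have $\ell\epsilon_*\le c$. Theorem 5, Lemma 4 and (S.7)–(S.8) give
$$\|T_n-L\|\le\frac{C\alpha\ell_n^4n_*}n+C\,\Xi(\delta)\,e^{-\alpha t_0/\beta}\Big(\frac{2\beta}n\Big)^\alpha.$$
Apply Theorem 6 with $\Phi=\Psi$ and $\varepsilon=1$. By Lemma S.2 and (S.8),
$$\|L\|_F^2\le C\alpha\,\frac{\operatorname{Tr}\Gamma+\|\Gamma\|\log\frac2\delta}{\Delta^2n}+Ck\ell_n^8\Big(\frac{\alpha\tau M}{\Delta n}\Big)^2.$$
The stated bound follows from $\operatorname{err}(Q_n)\le2\|L\|_F^2+2k\|T_n-L\|^2$.

*Step 3: larger $n$.* Starting from $n$, repeatedly take the ceiling of the square root, and stop at the first value that is at most $e^{8\ell_\beta}$. List the values as $n_0<n_1<\dots<n_I=n$. Then
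$$n_0\ge e^{4\ell_\beta}\ge\max\{\beta^4,2t_0\}.$$
At horizon $n_0$, Theorem 5 and Lemma 4 apply as in Step 2. There $\Xi(\delta)\le Ce^{2\ell_\beta}$ and $\varphi_0^2\le Ce^{-6\ell_\beta}$. Since $\beta$ exceeds a large constant, $\|T_{n_0}\|\le1$.

Now apply Theorem 5 to each segment $(n_{i-1},n_i]$, with $\ell=\ell_{n_i}\le3\log n_{i-1}$. Its hypothesis holds because $\eta_t\le2\alpha/(\Delta t)$ on the segment and $C\alpha^2n_*\le n_{i-1}^{1/4}$. The stationary failure probabilities $e^{-10\ell_{n_i}}$ sum to at most $2(\delta/8\chi)^{10}$.

Suppose $T=T_{n_{i-1}}$ has norm at most $1$. Then (8) gives
$$T_{n_i}=Y+ST(I-XT)^{-1}R.$$
By (S.7) at horizon $n_i$,
$$\|T_{n_i}-Y\|\le8\prod_{n_{i-1}<t\le n_i}\rho_t\le8e^2\big(8/\sqrt{n_i}\big)^\alpha\le\frac C{n_i}.$$
Hence $\|T_{n_i}\|\le1$, and the induction continues. On the last segment we obtain $\|T_n-L\|\le C\alpha\ell_n^4n_*/n$, where $L$ is now summed over that segment only. The bounds (S.8) still hold, so the proof ends as in Step 2.

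Finally, let $t_0=\lfloor\beta\ell_\beta\rfloor$. Then $e^{-2\alpha t_0/\beta}\le C(\delta/(\beta d))^4$. The last term in the theorem is therefore at most $Ck/n^2$, and the second term absorbs it. ∎

### S.3.2 Proof of Theorem 2

Put $\epsilon_1=\ell^5n_*/(\varepsilon^2n)$ and $n_1=n-t_0$. The hypothesis on $n$ gives, at every horizon $t\le n$,
$$\epsilon_*^2\le C\epsilon_1/\ell,\qquad\ell\epsilon_*\le c,\qquad\eta\lambda_k\le1.$$
The last inequality implies $\rho^{t_0}\le e^{-\eta\Delta t_0/2}=e^{-4\ell}$, where $\rho$ is the constant value of $\rho_t$.

Apply Theorem 5, and Lemma 4 with $\delta'=\delta/n$, at every horizon $t\in[t_0,n]$. Let $L^{(t)}$ be the linear term at horizon $t$. Since $\Xi(\delta/n)\le Ce^{2\ell}$, we get
$$\|T_t\|^2\le C\epsilon_1,\qquad\|T_t-L^{(t)}\|\le C\epsilon_1.$$

Up to an invertible right factor that does not depend on $t$,
$$Q_t(Q_{t_0}^TQ_t)^{-1}=(U+U_\perp T_t)\,C_t,\qquad C_t=(I+T_{t_0}^TT_t)^{-1}.$$
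Here $\|C_t-I\|\le C\epsilon_1$. So $T(\bar Q)=(\sum_tT_tC_t)(\sum_tC_t)^{-1}$ is within $C\epsilon_1$ of the average of the $T_t$. Consequently,
$$\|T(\bar Q)-\bar L\|_F^2\le Ck\epsilon_1^2,\qquad\bar L:=\frac1{n_1}\sum_{t>t_0}L^{(t)}=\sum_s\bar\Psi_sf(Z_s).\tag{S.9}$$

At horizon $t$ we have $\psi_s^{ji}=(1-\rho^{ji})(\rho^{ji})^{t-s}/(\lambda_i-\lambda_j)$. Summing over $t$ gives $\bar\Psi_s=n_1^{-1}\Omega_s\mathcal L^{-1}$, where $\Omega_s$ is diagonal with entries
$$(\rho^{ji})^{(t_0+1-s)_+}-(\rho^{ji})^{n+1-s}\in[0,1].$$
By Lemma S.2 and the triangle inequality, $\operatorname{TV}(\bar\Psi)\le C\ell\eta\le C\ell^2/(\varepsilon\Delta n)$.

For (5), apply Theorem 6 with $\Phi=\bar\Psi$. Here
$$\operatorname{Tr}\mathcal C\le\frac n{n_1^2}\operatorname{Tr}\Gamma_*,\qquad\|\mathcal C\|\le\frac n{n_1^2}\|\Gamma_*\|,\qquad\frac n{n_1^2}\le\frac{1+C\varepsilon}n.$$
Combine this with (S.9), using $(x+y)^2\le(1+\varepsilon)x^2+2y^2/\varepsilon$.

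For (4), apply Theorem 6 with its accuracy parameter equal to $1$, and with $\Phi_s=(\Omega_s/n_1-I/n)\mathcal L^{-1}$. The first factor always has norm at most $C/n$. For $t_0<s\le n-t_0$ it has norm at most $C\varepsilon/n$. Its squared norms therefore sum to at most $C\varepsilon/n$. Also $\operatorname{TV}(\Phi)\le\operatorname{TV}(\bar\Psi)+2/(\Delta n)$. Together with (S.9), this proves (4). ∎

### S.3.3 Proof of Theorem 3

Let $k'\ge k$ be the number of eigenvalues larger than $\lambda_k-\Delta$. We may assume $k'<d$. The hypothesis on $n$ gives $\eta\lambda_k\le1$ and $\ell\epsilon_*\le c$, where
$$\epsilon_*=8\ell^2\sqrt{\frac{\tau V}{\Delta^2n}}+\frac{8\ell^3\tau M}{\Delta n}.$$
Apply Theorem 5 twice, splitting the spectrum once at $k$ and once at $k'$. Let $x_0=W_0z$ and $x_n=W_nz$, for any $z\in\mathbb R^k$.

The split at $k$ gives $(W_0^+-XW_0^-)z=Rx_n^+$. By Lemma 4, $\|x_0\|\le2\,\Xi(\delta)\|x_n\|/\Lambda_k$. The split at $k'$ then gives
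$$\|U_\Delta^Tx_n\|\le C\epsilon_*\|x_n\|+2\Lambda_{k'+1}\|x_0\|\le\Big(C\epsilon_*+4\,\Xi(\delta)\frac{\Lambda_{k'+1}}{\Lambda_k}\Big)\|x_n\|.$$
Finally, $\Lambda_{k'+1}/\Lambda_k\le(1-\eta\Delta/2)^n\le e^{-4\ell}$ and $\Xi(\delta)\le Ce^{2\ell}$. So the second term in the bracket is at most $C/n$. ∎

### S.3.4 Proof of Theorem 4

Choose $a,b>0$ with $a^2-b^2=\Delta$ and $ab=\sqrt V$. Put $h^2=\tau\log\frac1{4\delta}/(6n)$, so that $h\le1/2$ and $2h\sqrt V\le\Delta$. Let $\pi_\pm$ be the law on $\{-1,1\}$ with mean $\pm h$.

Under hypothesis $\pm$, the chain starts from $\pi_\pm$. At each step it is redrawn from $\pi_\pm$ with probability $1/\tau$, and otherwise it stays where it is. This chain is reversible, and $Pg=(1-1/\tau)g$ for mean-zero $g$. Set
$$X_t=(a,\;Z_tb)^T,\qquad A_t=X_tX_t^T\otimes I_k.$$
Assumptions 1–3 hold with $M=2\sqrt V$, and the eigengap is $(\Delta^2+4h^2V)^{1/2}\ge\Delta$.

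The top eigenvector of $\mathbb E X_tX_t^T$ makes an angle $\pm\vartheta$ with the first axis, where $\tan2\vartheta=2h\sqrt V/\Delta\le1$. The square root of the $\sin^2$ error is a metric on $k$-dimensional subspaces. In this metric, the two target subspaces are at a distance $D$ with
$$D^2=k\sin^22\vartheta\ge\frac{2kh^2V}{\Delta^2}.$$

The redraw times have the same law under both hypotheses. Given these times, the data are a function of IID draws from $\pi_\pm$. The expected number of draws is $1+(n-1)/\tau\le2n/\tau$. Also $\mathrm{KL}(\pi_+\|\pi_-)=h\log\frac{1+h}{1-h}\le3h^2$. Hence the two laws $\mathbb P_\pm$ of the data satisfy
$$\mathrm{KL}(\mathbb P_+\|\mathbb P_-)\le\frac{6nh^2}\tau=\log\frac1{4\delta}.$$

The Bretagnolle–Huber inequality [Tsy09] states that $\mathbb P_+(\mathcal E^c)+\mathbb P_-(\mathcal E)\ge\frac12e^{-\mathrm{KL}(\mathbb P_+\|\mathbb P_-)}$ for every event $\mathcal E$. Here the right side is at least $2\delta$. Let $\mathcal E$ be the event that $\hat Q$ is at distance less than $D/2$ from the target of hypothesis $+$. Under one of the two hypotheses, with probability at least $\delta$,
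$$\operatorname{err}(\hat Q)\ge\frac{D^2}4\ge\frac{k\tau V\log\frac1{4\delta}}{12\Delta^2n}.\qquad∎$$
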